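\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Api}{\mathcal{A}_{\pi}}
\newcommand{\cell}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Kb}{\bar{K}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Cutoff for Random Birth and Death Chains]{A Complete Cutoff Criterion for Random Birth and Death Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}

Let $K$ be drawn uniformly from the birth and death chains with a prescribed stationary distribution $\pi$. Smith showed, under regularity conditions, that a sequence of such chains has no cutoff if the corresponding Metropolis chains have none. We give necessary and sufficient conditions for cutoff in probability, and for almost sure cutoff of independent draws. They hold for arbitrary stationary distributions, with or without laziness, and are stated in terms of an explicit entropy. The proof compares the eigenvalues and the whole mixing profile of $K$ with those of one deterministic chain, so it also locates the cutoff. For unimodal distributions, cutoff in probability is equivalent to cutoff for the Metropolis chains. In general neither implies the other, and a conjecture of Smith fails even for log-concave distributions.

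\section{Introduction}

For a positive distribution $\pi$ on $[n]=\{1,\ldots,n\}$, $n\geq 2$, let $\Api$ be the polytope of birth and death (BD) kernels that are reversible with respect to $\pi$. Diaconis and Wood \cite{DiWo13} proved that random elements of $\Api$ do not exhibit cutoff when $\pi$ is uniform. Smith \cite{Smit12} took up general $\pi$. His main result, Theorem 21 of \cite{Smit12}, says that if the Metropolis chains of a sequence of distributions have no cutoff, then almost surely the random chains have none. It assumes that two associated sequences of functionals converge and that certain quantiles diverge. He also proved cutoff for two particular families, along sparse subsequences.

This paper decides the question for every sequence of distributions on growing state spaces. Section \ref{SecEntries} estimates weighted harmonic sums of the entries of a random kernel. Section \ref{SecPrelim} shows that these sums control the spectrum and the mixing profile of any BD chain. The main results, Theorems \ref{ThmComp} and \ref{ThmMain}, are in Section \ref{SecMain}. Section \ref{SecExamples} treats unimodal distributions and finds sharp constants in the binomial and uniform cases. Section \ref{SecMet} shows how far the comparison with the Metropolis chain can be pushed, and disproves the conjecture that closes \cite{Smit12}.

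We first fix notation. The letter $C$ denotes a universal constant that may change from line to line, and $x\asymp y$ means $y/C\leq x\leq Cy$. Edge $i\in[n-1]$ joins $i$ to $i+1$. A kernel $P\in\Api$ is determined by its conductances $c_i=c_i(P)=\pi(i)P[i,i+1]$. With $c_0=c_n=0$, these range over the polytope
\begin{equation}\label{EqPolytope}
c_i\geq 0\quad (i\in[n-1]),\qquad c_{x-1}+c_x\leq\pi(x)\quad (x\in[n]).
\end{equation}
The letter $K$ always denotes a kernel whose conductances are uniform on this polytope. Put $w_i=\min(\pi(i),\pi(i+1))$. The Metropolis chain $M$ has conductances $w_i/4$. It is lazy, meaning that its diagonal entries are at least $\frac12$.

For an irreducible aperiodic kernel $P$, reversible with respect to $\pi$, let
\[
d_P(t)=\max_x\|P^t[x,\cdot]-\pi\|_{TV},\qquad \tau_P(\epsilon)=\min\{t\geq0: d_P(t)\leq\epsilon\},
\]
and let $\gamma_1(P)\leq\cdots\leq\gamma_{n-1}(P)$ be the nonzero eigenvalues of $I-P$. The mixing time is $\tau_P=\tau_P(\frac14)$ and the spectral gap is $\gamma_P=\gamma_1(P)$. A sequence $P_n$ has \textit{cutoff} if $\tau_{P_n}(\epsilon)/\tau_{P_n}\to1$ for all $0<\epsilon<1$. A random sequence has \textit{cutoff in probability} if each of these limits holds in probability.

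Our criterion uses the following functions of $\pi$. Let $F_i=\pi(1)+\cdots+\pi(i)$ and
\[
a_i=\frac{F_i(1-F_i)}{w_i},\qquad A=\sum_{i=1}^{n-1}a_i,\qquad p_i=\frac{a_i}{A},\qquad z_i=\log\frac{F_i}{1-F_i}.
\]
Group the edges into \textit{cells} $\cell_k=\{i: k\leq z_i<k+1\}$, $k\in\mathbb{Z}$, and define
\[
H=\sum_{i=1}^{n-1}p_i\log\frac{e}{p_i},\qquad H^*=\max_k\sum_{i\in\cell_k}p_i\log\frac{e}{p_i}.
\]
So $H$ is one plus the entropy of $(p_i)$, and $H^*$ is the largest contribution of a single cell. Since $\min(F_i,1-F_i)\geq w_i$, we have
\begin{equation}\label{EqTrivial}
a_i\geq\frac12,\qquad A\geq\frac n4,\qquad 1\leq\log\frac{e}{\max_ip_i}\leq H\leq1+\log n .
\end{equation}
Now let $\pi_n$ be any positive distributions on $[s(n)]$, where $s(n)\to\infty$, and write $K_n,M_n,H_n,\ldots$ for the corresponding objects. Theorem \ref{ThmMain} shows that
\[
K_n\text{ has cutoff in probability}\iff H_n/H_n^*\to\infty,
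\]
and that, when the $K_n$ are independent,
\[
K_n\text{ has cutoff almost surely}\iff H_n/H_n^*\to\infty\ \text{ and }\ \sum_n\frac1{H_n}<\infty .
\]

For deterministic lazy BD chains, cutoff was characterized by Ding, Lubetzky and Peres. We use their result in the following form; see Corollary 2 of \cite{DLP10} and Theorem 1.4 of \cite{ChSa15}.

\begin{thm}[Cutoff for Lazy BD Chains]\label{ThmDLP}
A sequence $P_n$ of irreducible lazy BD chains has cutoff if and only if $\tau_{P_n}\gamma_{P_n}\to\infty$. In that case $\tau_{P_n}$ is asymptotic to the larger of the expected hitting times of a median of the stationary distribution from the two endpoints.
\end{thm}

We also use the standard bound $\tau_P(\epsilon)\geq(\gamma_P^{-1}-1)\log\frac1{2\epsilon}$, valid for $\epsilon<\frac12$ and any reversible chain (see the proof of Lemma 2.1 of \cite{DLP10}). It shows that, with or without laziness,
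\begin{equation}\label{EqNecessary}
\tau_{P_n}\to\infty\ \text{ and }\ \liminf_n\tau_{P_n}\gamma_{P_n}<\infty\quad\Longrightarrow\quad\text{no cutoff}.
\end{equation}

The closest work since \cite{Smit12} that we know of is by Chen and Saloff-Coste. In \cite{ChSa13} they express the orders of the mixing time and the gap of a BD chain through its rates. In Theorem 1.5 of \cite{ChSa15} they show that cutoff survives multiplication of the conductances by i.i.d.\ factors, under a condition on the variance of the reciprocals of the factors. For $K$ the factors are dependent and their reciprocals have infinite mean, and we will see that they can both create and destroy cutoff. The appearance of an entropy in weighted sums of such heavy-tailed variables is familiar from the St.\ Petersburg game \cite{CsSi05}. The principle that a one-dimensional chain depends continuously on the partial sums of its resistances goes back to Stone \cite{Ston63}; for spectral versions see \cite{Fagg12} and, for uniform $\pi$, \cite{Yang24}. Theorem \ref{ThmStab} is a quantitative form of this principle that is uniform in $\pi$ and covers total variation.

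In \cite{Smit12}, cutoff is studied for $\frac12(I+K)$. We state our results for $K$ itself, where near-periodicity must also be controlled. All of the cutoff criteria hold unchanged for $\delta I+(1-\delta)K$ with any fixed $0\leq\delta<1$, as explained at the end of Section \ref{SecMain}.

\section{Entries of a Random Element of $\Api$}\label{SecEntries}

Let $U_i=c_i(K)/w_i\in[0,1]$. The first lemma is a variant of the `Largeness' and `Smallness' lemmas of \cite{Smit12}.

\begin{lemma}[Local Density]\label{LemDensity}
Given $\{U_j:|j-i|\geq2\}$, the variable $U_i$ almost surely has a nonincreasing density $f$ on $[0,1]$ with
\[
1\leq f(0)\leq3,\qquad (1-u)^2f(0)\leq f(u)\leq f(0).
\]
The unconditional density $f_i$ of $U_i$ has the same properties. In particular, $u\leq\PP[U_i\leq u]\leq3u$ for $0\leq u\leq1$.
\end{lemma}

\begin{proof}
Fix $c_j$ for $|j-i|\geq2$. If $c_i=x\in[0,w_i]$, then by \eqref{EqPolytope} the pair $(c_{i-1},c_{i+1})$ ranges over a rectangle with sides
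\[
\min\big(\pi(i-1)-c_{i-2},\ \pi(i)-x\big),\qquad \min\big(\pi(i+2)-c_{i+2},\ \pi(i+1)-x\big).
\]
The conditional density of $c_i$ is proportional to the product of the sides, where a side is replaced by $1$ if its edge does not exist. Each side is a nonnegative, nonincreasing, concave function of $x\in[0,w_i]$. Its value at $uw_i$ is therefore at least $1-u$ times its value at $0$. This gives the bounds on $f(u)$, and integrating them gives $1\leq f(0)\leq3$. All of these properties are preserved by averaging.
\end{proof}

Put $\kappa_i=f_i(0)\in[1,3]$. The \textit{slowed Metropolis chain} is the deterministic lazy kernel $\Kb\in\Api$ with conductances
\[
c_i(\Kb)=\frac{w_i}{4+\kappa_i\log(1/p_i)}.
\]
Call $P\in\Api$ \textit{admissible} if it is irreducible and its diagonal entries are positive. This holds for $M$, for $\Kb$, and almost surely for $K$. For admissible $P$ let
\[
b_i(P)=\frac{F_i(1-F_i)}{c_i(P)},\qquad \ell_P=\max_x\frac1{P[x,x]}.
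\]
Thus
\begin{equation}\label{EqB}
b_i(K)=\frac{a_i}{U_i}\geq a_i,\qquad b_i(M)=4a_i,\qquad 1\leq\frac{b_i(\Kb)}{Ap_i\log(e/p_i)}\leq4 .
\end{equation}
For a sequence $\Delta$ indexed by the edges, let $\|\Delta\|_*=\max_J|\sum_{i\in J}\Delta_i|$, where $J$ runs over intervals. Finally, set
\[
Z=\frac1A\max\big(\|b(K)-b(\Kb)\|_*,\ \ell_K,\ 2\big).
\]
Everything we need about the law of $K$ in Section \ref{SecMain} is contained in the next statement.

\begin{thm}[Weighted Harmonic Sums]\label{ThmSums}
There is a universal constant $C_1$ such that, for all $\pi$ and all $t>0$,
\[
\PP[Z>t]\leq\frac{C_1}{t},\qquad \PP\Big[\max_ib_i(K)\geq tA\Big]\geq\frac1{1+C_1t}.
\]
\end{thm}

The dependence between the entries is handled by a maximal inequality. Its proof combines the Markov property and minorization used in \cite{DiWo13,Smit12} with McLeish's martingale decomposition \cite{McLe75}.

\begin{lemma}[Maximal Inequality]\label{LemMax}
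If the variables $Y_i=g_i(U_i)$ are bounded and have mean zero, then $\EE\|Y\|_*^2\leq C\sum_i\EE Y_i^2$.
\end{lemma}

\begin{proof}
By the triangle inequality we may treat even and odd indices separately. Let $V_1,V_2,\ldots$ be the $U_i$ of one parity, and let $W_1,W_2,\ldots$ be the corresponding $Y_i$. Each constraint in \eqref{EqPolytope} involves only neighbouring coordinates, so $(U_i)$ is a Markov chain, and hence so is $(V_j)$. By Lemma \ref{LemDensity}, the transition densities of $(V_j)$ are at least $(1-u)^2$, which has integral $\frac13$. So the law $\nu'$ of $V_j$ given $V_{j-k}$ is within $(2/3)^k$ in total variation of the law $\nu$ of $V_j$. If $W_j=g(V_j)$, then by Cauchy--Schwarz
\[
\EE[W_j\mid V_{j-k}]^2=\Big(\int g\,d(\nu'-\nu)\Big)^2\leq2\Big(\frac23\Big)^k\int g^2\,d(\nu'+\nu).
\]
Let $\mathcal F_j=\sigma(V_1,\ldots,V_j)$, taken to be trivial for $j\leq0$. Taking expectations gives $\|\EE[W_j\mid\mathcal F_{j-k}]\|_2\leq2(2/3)^{k/2}\|W_j\|_2$. The same bound then holds for
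\[
W_{j,k}=\EE[W_j\mid\mathcal F_{j-k}]-\EE[W_j\mid\mathcal F_{j-k-1}].
\]
We have $W_j=\sum_{k\geq0}W_{j,k}$, and for fixed $k$ the $W_{j,k}$ are martingale differences in $j$. By Doob's inequality,
\[
\Big\|\max_m\Big|\sum_{j\leq m}W_j\Big|\Big\|_2\leq\sum_{k\geq0}4\Big(\frac23\Big)^{k/2}\Big(\sum_j\EE W_j^2\Big)^{1/2}.
\]
A sum over an interval is a difference of two partial sums, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSums}]
Let $t\geq1$ and $X_i=(p_i/U_i)\one\{p_i/U_i\leq t\}$. By Lemma \ref{LemDensity}, we have $X_i=b_i(K)/A$ for all $i$ outside an event of probability at most $\sum_i3p_i/t=3/t$. The same lemma gives $0\leq\kappa_i-f_i(u)\leq6u$, so
\[
\Big|\EE X_i-\kappa_ip_i\log\frac t{p_i}\Big|=p_i\int_{p_i/t}^1\frac{\kappa_i-f_i(u)}{u}\,du\leq6p_i,
\qquad
\EE X_i^2\leq3p_i^2\int_{p_i/t}^1\frac{du}{u^2}\leq3tp_i .
\]
The first estimate gives $\sum_i|\EE X_i-b_i(\Kb)/A|\leq10+3\log t\leq10t$. The second, with Lemma \ref{LemMax} and Markov's inequality, gives $\PP[\|X-\EE X\|_*>t]\leq C/t$. Hence
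\[
\PP\big[\|b(K)-b(\Kb)\|_*>11tA\big]\leq C/t .
\]

Next fix $x\in[n]$ and $0<u<1$. Multiplying $c_{x-1}$ and $c_x$ by $1-u$ maps the polytope \eqref{EqPolytope} into its subset $\{K[x,x]\geq u\}$, and this map has determinant at least $(1-u)^2$. So $\PP[K[x,x]<u]\leq2u$. By \eqref{EqTrivial}, $\PP[\ell_K>tA]\leq2n/(tA)\leq8/t$. Since $2/A\leq4$, the bound on $Z$ follows for $t\geq11$. It is trivial for smaller $t$ once $C_1\geq11$.

For the second bound we may assume $t>\max_ip_i$, since otherwise the event is certain by \eqref{EqB}. Let $N$ be the number of edges with $U_i\leq p_i/t$. Then $\EE N\geq1/t$ by Lemma \ref{LemDensity}, and $\operatorname{Var}N\leq C\,\EE N$ by Lemma \ref{LemMax}. Therefore $\PP[N\geq1]\geq(\EE N)^2/\EE N^2\geq1/(1+Ct)$.
\end{proof}

\section{Cutoff Preliminaries}\label{SecPrelim}

This section is deterministic. Its main result says that two BD chains behave alike as soon as the partial sums of their weights $b_i$ are close. The individual transition probabilities need not be comparable.

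\begin{thm}[Stability of BD Chains]\label{ThmStab}
Let $P,P'\in\Api$ be admissible. Put $D=\|b(P)-b(P')\|_*$ and $\ell=\max(D,\ell_P,\ell_{P'})$. Then
\begin{enumerate}
\item[(i)] $|\gamma_j(P)^{-1}-\gamma_j(P')^{-1}|\leq2D$ for all $j$;
\item[(ii)] $\tau_P(\epsilon+\eta)\leq(1+\eta)\tau_{P'}(\epsilon)+C\eta^{-11}\ell$ whenever $0<\epsilon<\epsilon+\eta<1$.
\end{enumerate}
\end{thm}

The proof rests on the fact that the Green operator is linear in the $b_i$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2(\pi)$, and let $L^2_0$ be the subspace of functions with mean zero. Write
\[
\nabla_if=f(i)-f(i+1),\qquad \osc f=\max f-\min f,\qquad V(f)=\sum_i|\nabla_if| .
\]
Let $v_i=\one_{[i]}-F_i$ and $e_i=v_i/\|v_i\|$. Every $f\in L_0^2$ equals $\sum_i(\nabla_if)v_i$ and satisfies $\max|f|\leq\osc f$. For $i\leq j$ we have $\langle v_i,v_j\rangle=F_i(1-F_j)$, and so $\langle e_i,e_j\rangle=\exp(-|z_i-z_j|/2)$.

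Let $G$ be the inverse of $I-P$ on $L^2_0$. Summing $\pi(x)\big((I-P)g\big)(x)$ over $x\leq i$ gives $c_i\nabla_ig$. Hence, for $f\in L^2_0$,
\begin{equation}\label{EqGreen}
\nabla_i(Gf)=\frac{\langle v_i,f\rangle}{c_i},\qquad Gf=\sum_ib_i\langle e_i,f\rangle e_i .
\end{equation}
In particular,
\begin{equation}\label{EqPhi}
\nabla_i(Gv_j)=b_i\phi_j(i),\qquad\text{where }\ \phi_j(i)=\min\Big(\frac{1-F_j}{1-F_i},\frac{F_j}{F_i}\Big).
\end{equation}
The function $\phi_j$ increases to the value $1$ at $i=j$ and then decreases.

For $\theta>0$ let $Q=(I+\theta(I-P))^{-1}$. This is the Markov kernel $\EE P^N$, where $N$ is geometric on $\{0,1,\ldots\}$ with mean $\theta$ and variance $\theta(1+\theta)$. On $L^2_0$,
\begin{equation}\label{EqResolvent}
I-Q=\theta(G+\theta I)^{-1},\qquad Q=\theta^{-1}G(I-Q).
\end{equation}
To pass from random times back to fixed times we use the next lemma. Related comparisons appear in \cite{ChSa13b}, and the use of an $L^2$ maximal bound to control total variation follows \cite{BHP17}.

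\begin{lemma}[Random and Fixed Times]\label{LemTimes}
Let $P$ be admissible, let $N$ be a random nonnegative integer, and let $R=\EE P^N$. Let $0\leq t_0\leq t_1$ and $r\geq1$ be integers, and put $\rho=\PP[N\notin[t_0,t_1]]$. Then
\[
d_P(t_1+r)-\rho-\frac{t_1-t_0+\ell_P}{r}\ \leq\ d_R(1)\ \leq\ d_P(t_0)+\rho .
\]
\end{lemma}

\begin{proof}
The upper bound follows from convexity of total variation and monotonicity of $d_P$. For the lower bound, let $f=\one_S$ with $S\subset[n]$, and let $g$ be the pointwise minimum of $P^uf$ over $r\leq u\leq r+t_1-t_0$. If $t_0\leq N\leq t_1$, then $P^{t_1+r}f\geq P^Ng$. Since $0\leq g\leq1$, averaging over $N$ gives
\[
P^{t_1+r}f\geq Rg-\rho\geq\pi(g)-d_R(1)-\rho .
\]
It remains to show that $\pi(S)-\pi(g)\leq(t_1-t_0+\ell_P)/r$. Pointwise,
\[
P^rf-g\leq|P^r(I-P)f|+\sum_{u=r}^{r+t_1-t_0-1}|P^u(I-P^2)f| .
\]
Every eigenvalue $\lambda$ of $P$ lies in $[-1+2/\ell_P,1]$. Using $xe^{-x}\leq1/e$, we get $|\lambda|^r(1-\lambda)\leq\ell_P/r$ and $|\lambda|^u(1-\lambda^2)\leq1/u$. So the right side has $L^2(\pi)$ norm at most $(\ell_P+t_1-t_0)/r$. The left side has mean $\pi(S)-\pi(g)$.
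\end{proof}

We also need two instances of the classical variation diminishing property of BD chains. They hold for $Q$ even when $P$ is not lazy.

\begin{lemma}[Shape Preservation]\label{LemShape}
For every $f$ we have $V(Qf)\leq V(f)$. If $\{f>1\}$ is an interval, possibly empty, then so is $\{Qf>1\}$.
\end{lemma}

\begin{proof}
Let $g=Qf$, so that $f=g+\theta(I-P)g$. Then $f\geq g$ at each local maximum of $g$, and $f\leq g$ at each local minimum.

Suppose that $g(y)<g(y+1)$. Let $x$ minimize $g$ on $[1,y]$ and let $x'$ maximize $g$ on $[y+1,n]$. These are a local minimum and a local maximum, so $f(x)\leq g(x)<g(x')\leq f(x')$. Thus $Q$ preserves nonincreasing functions, and $V(Qv_i)=\osc(Qv_i)\leq1$. Expanding $f$ in the $v_i$ and a constant gives the first claim.

Suppose next that $g(y)\leq1$ and that $g$ exceeds $1$ on both sides of $y$. Let $x<y<x'$ maximize $g$ on $[1,y]$ and on $[y,n]$, and let $y'$ minimize $g$ on $[x,x']$. Then $x<y'<x'$ and $f(y')\leq1<\min(f(x),f(x'))$. So $\{f>1\}$ is not an interval.
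\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmStab}]
Primes denote objects attached to $P'$. Let $\Delta_i=b_i-b_i'$. For any nonnegative sequence $\psi$ with $\psi_0=0$,
\begin{equation}\label{EqLayer}
\Big|\sum_i\Delta_i\psi_i\Big|\leq\int_0^\infty\Big|\sum_{i:\psi_i>y}\Delta_i\Big|\,dy\leq D\sum_i(\psi_i-\psi_{i-1})_+ ,
\end{equation}
because $\{i:\psi_i>y\}$ has one component for each $i$ with $\psi_{i-1}\leq y<\psi_i$.

For (i), let $f\in L^2_0$ and $S_i=\langle v_i,f\rangle=\sum_{x\leq i}\pi(x)f(x)$. By \eqref{EqGreen},
\[
\langle f,(G-G')f\rangle=\sum_i\Delta_i\frac{S_i^2}{F_i}+\sum_i\Delta_i\frac{S_i^2}{1-F_i}.
\]
By Cauchy--Schwarz, $\psi_i=S_i^2/F_i$ satisfies $\psi_i\leq\psi_{i-1}+\pi(i)f(i)^2$. So \eqref{EqLayer} bounds the absolute value of the first sum by $D\|f\|^2$. The second sum is its mirror image, since $S_i=-\sum_{x>i}\pi(x)f(x)$. Hence $G-G'$ has operator norm at most $2D$, and (i) follows from Weyl's inequality.

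For (ii), apply \eqref{EqLayer} with $\psi=\phi_j\one_J$ for an arbitrary interval $J$. By \eqref{EqPhi}, this gives $\osc((G-G')v_j)\leq D$. Therefore $\osc((G-G')f)\leq D\,V(f)$ for all $f\in L^2_0$. By \eqref{EqResolvent},
\[
Q-Q'=\theta^{-1}(I-Q)(G-G')(I-Q')\quad\text{on }L^2_0 .
\]
The kernel $Q$ does not increase $\osc$, and $Q'$ does not increase $V$ by Lemma \ref{LemShape}. So $\osc((Q-Q')f)\leq4D\,V(f)/\theta$. Writing $Q^k-Q'^k=\sum_{j=0}^{k-1}Q^j(Q-Q')Q'^{\,k-1-j}$, we get
\[
\max\big|(Q^k-Q'^k)f\big|\leq\frac{4kD}{\theta}V(f),\qquad f\in L^2_0 .
\]
By reversibility, the density of $Q^k[x,\cdot]$ with respect to $\pi$ is $Q^k(\one_{\{x\}}/\pi(x))$. By Lemma \ref{LemShape}, the set where it exceeds $1$ is an interval. So $\|Q^k[x,\cdot]-\pi\|_{TV}$ is the maximum of $Q^kf(x)$ over $f=\one_J-\pi(J)$ with $J$ an interval, and the same holds for $Q'$. These functions have $V(f)\leq2$. Thus
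\begin{equation}\label{EqQclose}
|d_Q(k)-d_{Q'}(k)|\leq8kD/\theta .
\end{equation}

Now let $t\geq C_0\eta^{-11}\ell$ be an integer, where $C_0$ is a large universal constant. Choose
\[
\sigma=\lceil\eta^2t/100\rceil,\qquad r=\lceil\eta t/2\rceil,\qquad k=\lceil10^6\eta^{-5}\rceil,\qquad \theta=(t+\sigma)/k .
\]
Since $\ell\geq1$, for large $C_0$ we have $\theta\geq1$, $\sigma\leq\eta^2t/50$ and $2\sigma+r\leq\eta t$. Let $N$ be a sum of $k$ independent geometric variables with mean $\theta$, so that $Q^k=\EE P^N$ and $Q'^k=\EE P'^N$. It has mean $t+\sigma$ and variance at most $2k\theta^2\leq8t^2/k$. By Chebyshev's inequality, $\rho=\PP[N\notin[t,t+2\sigma]]\leq0.08\eta$. Apply Lemma \ref{LemTimes} to $P$, then \eqref{EqQclose}, then Lemma \ref{LemTimes} to $P'$:
\begin{align*}
d_P(t+2\sigma+r)&\leq d_{P'}(t)+2\rho+\frac{2\sigma}{r}+\frac{\ell}{r}+\frac{8k^2\ell}{t}\\
&\leq d_{P'}(t)+0.24\eta+\frac{C\eta}{C_0}\ \leq\ d_{P'}(t)+\eta .
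\end{align*}
Taking $t=\max(\tau_{P'}(\epsilon),\lceil C_0\eta^{-11}\ell\rceil)$ proves (ii).
\end{proof}

We close the section with the orders of the mixing and relaxation times. The bound on the gap is a form of Miclo's \cite{Micl99}, and for lazy chains the bound on the mixing time is in \cite{ChSa13}, up to constants. Both follow quickly from \eqref{EqGreen}.

\begin{lemma}[Mixing and Relaxation Times]\label{LemOrders}
For admissible $P$, let $T=\sum_ib_i(P)$ and $B=\max_k\sum_{i\in\cell_k}b_i(P)$. Then
\[
\frac T8\leq\tau_P\leq C(T+\ell_P),\qquad \max\Big(\frac Be,\ \max_ib_i(P)\Big)\leq\frac1{\gamma_P}\leq7B .
\]
\end{lemma}

\begin{proof}
The largest eigenvalue of $G$ is $1/\gamma_P$. For every $j$ it is at least $\langle e_j,Ge_j\rangle=\sum_ib_i\exp(-|z_i-z_j|)$, which gives the lower bound. It is at most the largest column sum of the nonnegative matrix of $G$ in the basis $(e_i)$, which is
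\[
\max_j\sum_ib_i\exp(-|z_i-z_j|/2)\leq B\Big(1+2\sum_{m\geq0}e^{-m/2}\Big)\leq7B .
\]

The kernel $P^{\tau_P}$ contracts $\osc$ by a factor $\frac12$. Since $Gv_j=\sum_{u\geq0}P^uv_j$, equation \eqref{EqPhi} gives $\sum_ib_i\phi_j(i)=\osc(Gv_j)\leq2\tau_P$. If $j$ is the last edge with $F_j\leq\frac12$, then $\phi_j(i)\geq\frac12$ for $i\leq j$. So the edges with $F_i\leq\frac12$ contribute at most $4\tau_P$ to $T$. The same holds for the other edges, by symmetry.

Finally, $|\langle v_i,f\rangle|\leq F_i(1-F_i)\osc f$, so \eqref{EqGreen} gives $\osc(Gf)\leq T\osc f$. By \eqref{EqResolvent}, $d_Q(1)\leq2T/\theta$. Apply Lemma \ref{LemTimes} with $R=Q$, $\theta=24T$, $t_0=0$, $t_1=\lceil12\theta\rceil$ and $r=\lceil12(t_1+\ell_P)\rceil$. Markov's inequality gives $\rho\leq\frac1{12}$, and so $d_P(t_1+r)\leq\frac14$.
\end{proof}

For lazy $P$ we have $\ell_P\leq2$ and $T\geq A\geq\frac12$, so $\tau_P\asymp T$. Put $q=\max_k\sum_{i\in\cell_k}p_i$. Then \eqref{EqB} gives
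\begin{equation}\label{EqOrders}
\tau_{\Kb}\asymp AH,\qquad \gamma_{\Kb}^{-1}\asymp AH^*,\qquad \tau_M\asymp A,\qquad \tau_M\gamma_M\asymp1/q .
\end{equation}

\section{Cutoff by Comparison to Slowed Metropolis Chains}\label{SecMain}

We can now compare $K$ with $\Kb$, with no assumption on $\pi$. The error is of order $A$, while the mixing time is of order $AH$.

\begin{thm}[Strong Comparison to Slowed Metropolis]\label{ThmComp}
Let $\pi$ be any positive distribution on $[n]$, and let $K$ be uniform on $\Api$. There is a random variable $Z$, with $\PP[Z>t]\leq C/t$ for all $t>0$, such that almost surely
\[
\max_j\big|\gamma_j(K)^{-1}-\gamma_j(\Kb)^{-1}\big|\leq2AZ
\]
and, whenever $0<\epsilon<\epsilon+\eta<1$,
\begin{align*}
\tau_K(\epsilon+\eta)&\leq(1+\eta)\tau_{\Kb}(\epsilon)+C\eta^{-11}AZ,\\
\tau_{\Kb}(\epsilon+\eta)&\leq(1+\eta)\tau_K(\epsilon)+C\eta^{-11}AZ .
\end{align*}
Moreover, the variables $\tau_K/(AH)$ and $\gamma_KA(1+H^*)$ and their reciprocals are tight, uniformly in $n$ and $\pi$.
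\end{thm}

\begin{proof}
Take $Z$ as in Section \ref{SecEntries}. The tail bound is Theorem \ref{ThmSums}, and the three inequalities are Theorem \ref{ThmStab}. Next, $|\sum_ib_i(K)-\sum_ib_i(\Kb)|\leq AZ$. So Lemma \ref{LemOrders}, \eqref{EqB}, \eqref{EqOrders} and the eigenvalue bound give
\begin{gather}
\tfrac18A\max(1,H-Z)\leq\tau_K\leq CA(H+Z),\label{EqTauK}\\
\max\Big(\max_ib_i(K),\ \frac{AH^*}{C}-2AZ\Big)\leq\frac1{\gamma_K}\leq CA(H^*+Z).\label{EqGapK}
\end{gather}
By Theorem \ref{ThmSums}, the event $\{Z\leq t,\ \max_ib_i(K)\geq A/t\}$ has probability at least $1-2C_1/t$. On this event, all four variables are bounded by a function of $t$ alone.
\end{proof}

The tail $C/t$ cannot be improved for any $\pi$. Indeed, \eqref{EqGapK} and Theorem \ref{ThmSums} give $\PP[\gamma_K^{-1}\geq tA]\geq1/(1+C_1t)$. These rare bottlenecks are what separates almost sure cutoff from cutoff in probability, as Smith observed in his examples.

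\begin{thm}[Cutoff for Random BD Chains]\label{ThmMain}
Let $\pi_n$ be arbitrary positive distributions on $[s(n)]$, with $s(n)\to\infty$, and let $K_n$ be uniform on $\mathcal A_{\pi_n}$. The following are equivalent:
\begin{enumerate}
\item[(a)] $K_n$ has cutoff in probability;
\item[(b)] $\Kb_n$ has cutoff;
\item[(c)] $H_n/H_n^*\to\infty$.
\end{enumerate}
When they hold, $\tau_{K_n}(\epsilon)/\tau_{\Kb_n}\to1$ in probability for all $0<\epsilon<1$. Furthermore:
\begin{enumerate}
\item[(i)] If (c) fails, then almost surely $K_n$ has no cutoff, whatever the joint law of the $K_n$.
\item[(ii)] If (c) holds and $\sum_n1/H_n<\infty$, then almost surely $K_n$ has cutoff and $\tau_{K_n}\sim\tau_{\Kb_n}$, whatever the joint law.
\item[(iii)] If $\sum_n1/H_n=\infty$ and the $K_n$ are independent, then almost surely $K_n$ has no cutoff.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (b) and (c) are equivalent by Theorem \ref{ThmDLP} and \eqref{EqOrders}.

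Assume that they hold. By \eqref{EqTrivial} we have $H^*\geq\max_ip_i\geq e^{-H}$, so (c) forces $H_n\to\infty$. Fix $\epsilon$ and $0<\eta<\min(\epsilon,1-\epsilon)$. By Theorem \ref{ThmComp}, \eqref{EqOrders} and (b),
\[
\frac{1-o(1)}{1+\eta}-\frac{CZ_n}{\eta^{11}H_n}\ \leq\ \frac{\tau_{K_n}(\epsilon)}{\tau_{\Kb_n}}\ \leq\ 1+\eta+o(1)+\frac{CZ_n}{\eta^{11}H_n},
\]
where the $o(1)$ terms are deterministic. For each $u>0$ we have $\PP[Z_n>uH_n]\leq C_1/(uH_n)$. So $Z_n/H_n\to0$ in probability, and by Borel--Cantelli the convergence is almost sure if $\sum_n1/H_n<\infty$. Letting $\eta\to0$ proves (a), the location of the cutoff, and (ii).

For the remaining parts, note that $\tau_{K_n}\geq A_n/8\geq s(n)/32\to\infty$. By \eqref{EqNecessary}, there is no cutoff on the event $\{\liminf_n\tau_{K_n}\gamma_{K_n}<\infty\}$.

Suppose that (c) fails, so that $H_n\leq\Lambda H_n^*$ along a subsequence, for some finite $\Lambda$. We always have $\max_ib_i(K)\geq A\max_ip_i\geq Ae^{-H}$. So for $n$ in the subsequence, on the event $\{Z_n\leq t\}$, the bounds \eqref{EqTauK} and \eqref{EqGapK} give
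\[
\tau_{K_n}\gamma_{K_n}\leq\sup_{h\geq1}\frac{C(h+t)}{\max\big(e^{-h},\ h/(C\Lambda)-2t\big)}<\infty .
\]
By Fatou's lemma, infinitely many of these events occur with probability at least $1-C_1/t$. Letting $t\to\infty$ proves (i). The same argument applies to every further subsequence. If (a) held, a diagonal argument over rational $\epsilon$ would give a further subsequence with almost sure cutoff. So (a) fails as well.

Finally, let $t=2C_1(1+C_1)$ and
\[
\mathcal E_n=\Big\{\max_ib_i(K_n)\geq A_nH_n,\ Z_n\leq tH_n\Big\}.
\]
By Theorem \ref{ThmSums} and $H_n\geq1$,
\[
\PP[\mathcal E_n]\geq\frac1{1+C_1H_n}-\frac{C_1}{tH_n}\geq\frac1{2(1+C_1)H_n}.
\]
On $\mathcal E_n$, the bounds \eqref{EqTauK} and \eqref{EqGapK} give $\tau_{K_n}\gamma_{K_n}\leq C(1+t)$. Under the hypotheses of (iii), the second Borel--Cantelli lemma shows that almost surely infinitely many $\mathcal E_n$ occur.
\end{proof}

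Since $H_n\leq1+\log s(n)$, part (iii) has the following consequence.

\begin{cor}[Universal Non-Cutoff]\label{CorNever}
If the $K_n$ are independent, $s(n)\to\infty$ and $\sum_n1/\log s(n)=\infty$, then almost surely there is no cutoff, whatever the distributions $\pi_n$.
\end{cor}

Theorem 21 of \cite{Smit12} concerns state spaces of size proportional to $n$. For independent draws, its conclusion therefore needs neither the regularity conditions nor any assumption on the Metropolis chains.

Now fix $0\leq\delta<1$, and replace $K$ and $\Kb$ by $\delta I+(1-\delta)K$ and $\delta I+(1-\delta)\Kb$. This divides every $b_i$ by $1-\delta$ and does not increase $\ell_K$ or $\ell_{\Kb}$. So the estimates \eqref{EqB}, \eqref{EqOrders} and Theorem \ref{ThmSums} persist, with constants depending on $\delta$, and the proofs in this section apply word for word. The criteria are unchanged. Expected hitting times are divided by $1-\delta$, and by Theorem \ref{ThmDLP} so is the cutoff time.

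\section{Cutoff Examples}\label{SecExamples}

Call $\pi$ \textit{unimodal} if it is nondecreasing on $[1,m]$ and nonincreasing on $[m,n]$ for some $m$. For such distributions, the comparison with the ordinary Metropolis chain holds in both directions.

\begin{thm}[Cutoff for Unimodal Distributions]\label{ThmUni}
Let $\pi_n$ be unimodal on $[s(n)]$, with $s(n)\to\infty$. Then $K_n$ has cutoff in probability if and only if $M_n$ has cutoff. If $M_n$ has no cutoff, then almost surely $K_n$ has none, whatever the joint law. Independent draws have cutoff almost surely if and only if $M_n$ has cutoff and $\sum_n1/\log s(n)<\infty$.
\end{thm}

\begin{proof}
Let $\pi$ be unimodal on $[n]$ with mode $m$, and put $a_0=a_n=F_0=0$. For $i<m$,
\[
a_i=(1-F_i)\Big(1+\frac{F_{i-1}}{\pi(i)}\Big)\leq1+a_{i-1}.
\]
In the same way, $a_i\leq1+a_{i+1}$ for $i\geq m$. So every edge has $a_i\leq n$ and $A\geq\sum_{j\geq0}(a_i-j)_+\geq a_i^2/2$. With \eqref{EqTrivial}, this gives
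\begin{equation}\label{EqUni}
\frac1{2n^2}\leq p_i\leq\sqrt{\frac2A}\leq\sqrt{\frac8n}.
\end{equation}
Hence $\log(e/p_i)\asymp\log n$ for all $i$. It follows that $H\asymp\log n$ and $H/H^*\asymp1/q\asymp\tau_M\gamma_M$. Now apply Theorems \ref{ThmDLP} and \ref{ThmMain}.
\end{proof}

The series $\sum_n1/\log s(n)$ was found by Smith for the `IF' distributions, in Theorem 18 of \cite{Smit12}. Theorem \ref{ThmUni} shows that it is the threshold for every unimodal family.

The numbers $\kappa_i$ play no role in the existence of cutoff, but they do affect its location. The next lemma computes them where $\pi$ varies slowly. The integral operator in its proof is the one diagonalized by Diaconis and Wood \cite{DiWo13} in the uniform case. We write $\varpi=3.14159\ldots$ to avoid a clash of notation.

\begin{lemma}[Slowly Varying Distributions]\label{LemFlat}
Suppose that $i_n\to\infty$, $s(n)-i_n\to\infty$, and $\pi_n(i_n+j)/\pi_n(i_n)\to1$ for each $j\in\mathbb Z$. Then $\kappa_{i_n}\to2$.
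\end{lemma}

\begin{proof}
For $x\geq0$, let $\Phi_i(x)$ be the volume of the set of $(c_1,\ldots,c_{i-1})$ that satisfy the constraints \eqref{EqPolytope} at the sites $1,\ldots,i$ when $c_i=x$, normalized so that $\Phi_i(0)=1$. Define $\Psi_i$ in the same way from the sites $i+1,\ldots,n$. The density of $c_i$ is proportional to $\Phi_i\Psi_i$, so $\kappa_i=w_i/\int_0^\infty\Phi_i\Psi_i$. We have $\Phi_1=\one_{[0,\pi(1)]}$ and
\[
\Phi_{i+1}(x)=\int_0^{(\pi(i+1)-x)_+}\Phi_i\ \Big/\int_0^{\pi(i+1)}\Phi_i .
\]
So $\Phi_i$ is nonincreasing, vanishes beyond $\pi(i)$, and satisfies $1-x/\pi(i)\leq\Phi_i(x)\leq1$.

By Helly's theorem, every subsequence has a further subsequence along which $\Phi_{i_n+j}(u\pi_n(i_n))$ converges pointwise, for every $j\in\mathbb Z$, to a function $h_j(u)$. On $[0,1]$ we have $1-u\leq h_j(u)\leq1$. By dominated convergence, $h_{j+1}=Sh_j/Sh_j(0)$, where $Sh(u)=\int_0^{1-u}h$.

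The functions $\cos((2k+1)\varpi u/2)$, $k\geq0$, are an orthogonal basis of $L^2[0,1]$. They are eigenfunctions of $S$, with eigenvalues $2(-1)^k/((2k+1)\varpi)$. Consider the tangent of the angle between $h_j$ and $\cos(\varpi u/2)$. It is bounded uniformly in $j\in\mathbb Z$, and it drops by a factor of at least $3$ from $j$ to $j+1$. It is therefore zero for every $j$, and $h_0(u)=\cos(\varpi u/2)$. The same argument applies to $\Psi$. Hence $1/\kappa_{i_n}\to\int_0^1\cos^2(\varpi u/2)\,du=\frac12$.
\end{proof}

For binomial distributions, Theorem 20 of \cite{Smit12} gives cutoff along subsequences that grow at an unspecified fast rate, and no cutoff when $\sum_n1/(\sqrt{s(n)}\log^2s(n))=\infty$. We can close this gap and locate the cutoff.

\begin{thm}[Sharp Cutoff for Binomial Distributions]
Let $\pi_n(x)=2^{-n}\binom nx$ on $\{0,\ldots,n\}$. For every $0<\epsilon<1$,
\[
\frac{\tau_{K_n}(\epsilon)}{n\log^2n}\to\frac3{16}\quad\text{in probability}.
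\]
For $\frac12(I+K_n)$ the limit is $\frac38$. If the $K_n$ are independent and $s$ is strictly increasing, then $K_{s(n)}$ has cutoff almost surely if and only if $\sum_n1/\log s(n)<\infty$.
\end{thm}

\begin{proof}
By symmetry it is enough to consider the edges $(x,x+1)$ with $y=n/2-x>0$. Let $r_x=F_x/\pi(x)$, so that $a_x=(1-F_x)r_x$. For $0\leq j<x$,
\[
\frac{\pi(x-j-1)}{\pi(x-j)}=1-\frac{2(y+j)+1}{n/2+y+j+1}.
\]
Thus $\pi(x-j)/\pi(x)\leq\exp(-(2yj+j^2)/(n+1))$, and $r_x\leq C\min(\sqrt n,n/y)$. In the range
\begin{equation}\label{EqRange}
\sqrt n\log n\leq y\leq n/\log n,
\end{equation}
the displayed ratio is $1-(4+o(1))y/n$ for $j=O(n/y)$, and $F_x\to0$. So $a_x\sim r_x\sim n/(4y)$, uniformly in this range. The edges outside it contribute $O(n\log\log n)$ to $\sum_xr_x$. Hence $A\asymp n\log n$.

Since $z_x-z_{x-1}\geq1/r_x$, each cell contains $O(\sqrt n)$ edges, each with $a_x=O(\sqrt n)$. So $q=O(1/\log n)$, and $M_n$ has cutoff. Theorem \ref{ThmUni} now gives cutoff in probability and the almost sure criterion.

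In the range \eqref{EqRange} we have $\log(1/p_x)=\log y+O(\log\log n)$, and $\kappa_x\to2$ uniformly by Lemma \ref{LemFlat}. Outside it, $\log(1/p_x)=O(\log n)$ by \eqref{EqUni}. The expected time for a BD chain to move from $x$ to $x+1$ is $F_x/c_x$. So the expected time for $\Kb_n$ to reach a median from either endpoint is asymptotic to
\[
\sum_{x<n/2}r_x\Big(4+\kappa_x\log\frac1{p_x}\Big)\sim\int_{\sqrt n}^{n}\frac{n}{4y}\cdot2\log y\,dy=\frac3{16}n\log^2n .
\]
Theorems \ref{ThmDLP} and \ref{ThmMain} complete the proof.
\end{proof}

Theorem \ref{ThmComp} also gives sharp constants when there is no cutoff. For uniform $\pi$, Diaconis and Wood \cite{DiWo13} showed that the relaxation time has order $n^2\log n$.

\begin{cor}[Spectrum in the Uniform Case]
If $\pi_n$ is uniform on $[n]$, then for each fixed $j$ we have $(n^2\log n)\,\gamma_j(K_n)\to j^2\varpi^2/2$ in probability.
\end{cor}

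\begin{proof}
Here $a_i=i(n-i)/n$ and $A=(n^2-1)/6$. Let $W$ be the BD chain that moves to each neighbour with probability $1/(2\log n)$. Then $b_i(W)=2a_i\log n$ and $\gamma_j(W)=(1-\cos(j\varpi/n))/\log n$. Uniformly for $i/n$ in compact subsets of $(0,1)$, we have $\log(1/p_i)\sim\log n$ and, by Lemma \ref{LemFlat}, $\kappa_i\to2$. Using \eqref{EqUni} for the other edges, we get $\sum_i|b_i(\Kb)-b_i(W)|=o(n^2\log n)$. By Theorems \ref{ThmStab} and \ref{ThmComp}, $\gamma_j(K)^{-1}-\gamma_j(W)^{-1}=o(n^2\log n)$ in probability.
\end{proof}

\section{Limits of Comparison to Metropolis Chains}\label{SecMet}

At the end of \cite{Smit12}, Smith conjectures that the random chains on $[s(n)]$ have no cutoff whenever $\sum_n1/(\tau_{M_n}\gamma_{M_n})=\infty$. Each part of the next theorem disproves this. The first also shows that his comparison theorem does not extend to sparse subsequences without some hypothesis on the distributions. In the examples, $n$ is taken to be large.

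\begin{thm}[Counterexamples]\label{ThmCounter}
Let $s(n)=2^{n^2}$.
\begin{enumerate}
\item[(i)] There are distributions on $[s(n)]$ for which $\tau_{M_n}\gamma_{M_n}$ is bounded and $K_n$ has cutoff almost surely.
\item[(ii)] There are log-concave distributions on $[s(n)]$ for which $\tau_{M_n}\gamma_{M_n}\asymp\log n$ and $K_n$ has cutoff almost surely.
\end{enumerate}
\end{thm}

\begin{proof}
In each case we define a distribution on $[N]$ and then take $N=s(n)$.

For (i), let $\pi(x)$ be proportional to $2^{x-N+2}$ for $x\leq N-2$, to $1/N$ for $x=N-1$, and to $1$ for $x=N$. The last two edges have $a_i\asymp N$. The other edges have $a_i\asymp1$ and $F_{i+1}\geq2F_i$, so each cell contains at most two of them. Thus $A\asymp N$ and $q\asymp1$, and $\tau_M\gamma_M\asymp1$ by \eqref{EqOrders}. On the other hand $H\asymp\log N$, while $H^*\leq4$ because each term $p_i\log(e/p_i)$ is at most $1$. Theorem \ref{ThmMain}(ii) applies.

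For (ii) we use a one-sided IF distribution. Let $L=\lceil\sqrt{N/\log\log N}\,\rceil$, and let $\pi(x)$ be proportional to $\min(1,2^{x-N+L})$. The edges $i<N-L$ have $a_i\asymp1$, and each cell contains at most two of them. The other $L$ edges have $a_i\asymp LF_i(1-F_i)$. These sum to order $L^2$, and a fixed fraction of the sum comes from edges with $\frac13\leq F_i\leq\frac23$, which lie in $\cell_{-1}\cup\cell_0$. So $A\asymp N$ and $\tau_M\gamma_M\asymp N/L^2\asymp\log\log N$. Theorem \ref{ThmUni} applies.
\end{proof}

In the other direction, cutoff for the Metropolis chains does pass to the random chains for all distributions, provided that it is pronounced enough. The threshold can be found exactly.

\begin{thm}[Sharp Transfer of Cutoff]\label{ThmTransfer}
Let $\pi_n$ be arbitrary positive distributions on $[n]$. If
\[
\tau_{M_n}\gamma_{M_n}\,\frac{\log\log n}{\log n}\to\infty,
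\]
then $K_n$ has cutoff in probability. There are distributions with $\tau_{M_n}\gamma_{M_n}\asymp\log n/\log\log n$ for which $H_n/H_n^*$ is bounded, so that $K_n$ does not have cutoff in probability along any subsequence.
\end{thm}

\begin{proof}
By \eqref{EqTrivial}, $H\geq\log(e/q)$. By Jensen's inequality, a cell with $\sum_{i\in\cell_k}p_i=u$ contributes at most $u\log(en/u)\leq1+q\log n$ to $H$. So
\[
\frac{H}{H^*}\geq\frac{\log(e/q)}{1+q\log n}.
\]
By \eqref{EqOrders}, the hypothesis says that $q\log n=o(\log\log n)$. The numerator is then at least $(1-o(1))\log\log n$, and the denominator is $o(\log\log n)$. Theorem \ref{ThmMain} gives the first claim.

For the second, let $r=\lceil\log n/\log\log n\rceil$. For $1\leq j\leq r$, give the site $2j-1$ weight $2^{j-r}$ and the site $2j$ weight $2^{j-r}n^{-2}$. Give all other sites weight $1$, and normalize. The edges $2j-1$ and $2j$ have $F_i\asymp2^{j-r}/n$ and $a_i\asymp n^2$, so each cell contains $O(1)$ of the first $2r$ edges. The remaining edges have $\frac12\leq a_i\leq n$. Their sum has order $n^2$, and a fixed fraction of it lies in $\cell_{-1}\cup\cell_0$. Hence $A\asymp rn^2$ and $\tau_M\gamma_M\asymp1/q\asymp r$, while
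\[
H\asymp\log r+\frac{\log n}{r}\asymp\log\log n,\qquad H^*\geq\frac{\log n}{Cr}\asymp\log\log n .
\]
So $H/H^*$ is bounded, and Theorem \ref{ThmMain} applies along every subsequence.
\end{proof}

We have not tried to optimize the exponent $11$ in Theorems \ref{ThmStab} and \ref{ThmComp}. Our results determine the existence and the location of cutoff, but not the exact order of its window.

\end{document}
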